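\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}

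\begin{document}

\title[The rank two isogeny and singular spectral curves]{The rank two isogeny and singular spectral curves: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Bradlow, Branco and Schaposnik on Higgs bundles for the real forms $\SO_0(1,3)$ and $\SO^*(4)$ of $\SO(4,\C)$. The proofs use linear algebra in $\C^2\otimes\C^2$ and one linear change of coordinates on a fiber product of spectral curves.
\end{abstract}

\maketitle

\section{Introduction}

A Higgs bundle on a compact Riemann surface $\Sigma$ is determined by its \emph{spectral data}: a curve in the total space of the canonical bundle $K$, and a sheaf on that curve \cite{Hit,BNR,Sim}. This is how the generic fibers of the Hitchin fibration are seen to be abelian varieties. The Higgs bundles of some real forms miss the generic fibers altogether, and their spectral curves are reducible or non-reduced. Such fibers have been studied through rank two bundles \cite{HS}, through sheaves on ribbons \cite{Br}, and recently through cameral data \cite{Fr}.

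\smallbreak

Bradlow and Schaposnik \cite{BS} showed that the isogeny
\[
\cI_2:\SL(2,\C)\times\SL(2,\C)\to\SO(4,\C),\qquad (g_1,g_2)\mapsto g_1\otimes g_2,
\]
acts on generic spectral curves as a fiber product over $\Sigma$. Franco and Jardim \cite{FJ} went on to study spectral data of tensor products in arbitrary rank. In \cite{BBS}, Bradlow, Branco and Schaposnik treated the two pairs of real forms for $\cI_2$ which are neither compact nor split. The purpose of this note is to prove their two main theorems more simply.

\subsubsection*{Summary of methods and results}
We write $\omega$ for the symplectic form of an $\SL(2,\C)$-bundle, and $\cM^+$ for the part of a moduli space where $w_2=0$. The first theorem is proved in \emph{Section \ref{case1}} (Propositions \ref{Aforward} and \ref{Aconverse}).

\begin{thmA}[\cite{BBS}]
\textup{(i)} For any $\SL(2,\C)$-Higgs bundle $(V,\varphi)$,
\begin{equation}\label{eqA}
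\cI_2\big((V,\varphi),(V,-\varphi)\big)=\left(\cO\oplus\Sym^2V,\ \begin{pmatrix}0&\beta\\-\beta^T&0\end{pmatrix}\right),
\end{equation}
where $\Sym^2V$ carries the restriction of $\omega\otimes\omega$. If $\varphi=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ in a symplectic frame $e,f$, then $\beta=\begin{bmatrix}-c&2a&b\end{bmatrix}$ in the frame $e\otimes e,\ e\otimes f+f\otimes e,\ f\otimes f$.

\textup{(ii)} Every $(\cO\oplus W,\Phi)$ representing a point of $\cM^+(\SO_0(1,3))$ has the form \eqref{eqA} for a semistable $(V,\varphi)$. In particular $W\cong\Sym^2V$ as orthogonal bundles, with $\det V\cong\cO$.
\end{thmA}

The second is proved in \emph{Section \ref{case2}} (Propositions \ref{Bbundles}, \ref{Bcurve} and \ref{Bdata}). Here $\eta$ is the tautological section on the total space of $K$, the curve $2\Sigma$ is $\{\eta^2=0\}$, and $+$ is fiberwise addition. Images of curves are scheme-theoretic.

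\begin{thmB}[\cite{BBS}]
\textup{(i)} The image of a semistable $\SU(2)\times\SL(2,\R)$-Higgs bundle is
\begin{equation}\label{eqB}
\cI_2\big((U,0),(N\oplus N^*,\varphi)\big)=(UN\oplus UN^*,\ \omega\otimes\omega,\ 1\otimes\varphi),
\end{equation}
and it represents a point of $\cM(\SO^*(4))$. The points obtained are exactly those whose rank two bundle has even degree.

\textup{(ii)} Suppose that the two factors have spectral data $(2\Sigma,\cE)$ and $(S,L)$, where $S=\{\eta^2-q=0\}$ and $0\ne q\in H^0(\Sigma,K^2)$. Then the image has spectral data
\[
\widetilde S=+(2\Sigma\times_\Sigma S),\qquad \widetilde\cL=+_*(\cE\boxtimes L).
\]
The curve $\widetilde S$ is $2S=\{(\eta^2-q)^2=0\}$, and $+:2\Sigma\times_\Sigma S\to 2S$ is its blow-up along $S\cap\{\eta=0\}$, which is the ramification divisor when $S$ is smooth. Part \textup{(ii)} holds for every $\SL(2,\C)\times\SL(2,\C)$-Higgs bundle with these spectral curves.
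\end{thmB}

The proofs differ from the original ones in three ways.

\begin{itemize}
\item \emph{The curve.} In \cite{BBS} the image of $+$ is found by expanding powers of $x+y$ and solving for the kernel of a ring map. The blow-up is then identified by a second calculation, using two changes of coordinates in completed local rings and the local theory of ribbons. Here both facts are read off from the single substitution $y=\eta-x$, and $S$ need not be smooth.

\item \emph{The sheaf.} In \cite{BBS} flat base change and the projection formula recover the vector bundle, and the Higgs field is discussed afterwards. Here the two sheaves being compared are the same module, which accounts for the bundle and the Higgs field together.

\item \emph{The Lorentz group.} The $4\times4$ matrix calculations are replaced by the flip of $V\otimes V$ and the formula $\beta(v\otimes v)=\omega(\varphi v,v)$. Theorem A(ii), for which \cite{BBS} does not write out an argument, holds because a nowhere isotropic section of $V_1\otimes V_2$ is an isomorphism $V_1\to V_2$.
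\end{itemize}

No result of \cite{BBS} is used, but several ingredients are well known. Proposition \ref{product} is the principle that the tensor product of Higgs modules is convolution on the cotangent bundle; see Ogus--Vologodsky \cite[\S5.1]{OV} for the general formalism, and \cite{BS,FJ} for spectral curves. The description of orthogonal bundles of ranks three and four goes back to Mumford \cite{Mum}. Choe and Hitching \cite{CH} also deduce rank three from rank four, and they list the isotropic subbundles that appear in Proposition \ref{stable}. The factorization of $\SO^*(4)$-Higgs bundles of even degree is due to Bradlow, Garc\'ia-Prada and Gothen \cite{BGG}. We prove each of these in the form needed.

\section{Higgs bundles and spectral data}

Throughout, $\Sigma$ has genus $g\geq2$ and is also regarded as a projective curve. We write $\pi:|K|\to\Sigma$ for the projection from the total space of $K$, and for its restriction to any curve in $|K|$. Tensor products with line bundles are often written by juxtaposition.

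\subsection{The Higgs bundles}
An $\SL(2,\C)$-Higgs bundle $(V,\varphi)$ is a rank two bundle with a symplectic form $\omega$ and a field $\varphi:V\to VK$ which is trace-free, or equivalently $\omega$-skew. A local frame $e,f$ is \emph{symplectic} if $\omega(e,f)=1$. An $\SO(4,\C)$-Higgs bundle $(E,Q,\Phi)$ is an oriented orthogonal bundle of rank four with a $Q$-skew field $\Phi:E\to EK$. As in \cite{BBS}, Higgs bundles for the real forms are viewed as Higgs bundles for the complex groups.

\begin{definition}\label{real}
For the real form $\SL(2,\C)$ of $\SL(2,\C)\times\SL(2,\C)$, a Higgs bundle is a pair $((V,\varphi),(V,-\varphi))$. For $\SU(2)\times\SL(2,\R)$ it is a pair $((U,0),(N\oplus N^*,\varphi))$, where $N$ is a line bundle and $\varphi$ is off-diagonal.

For the two orthogonal real forms, it is an $\SO(4,\C)$-Higgs bundle with a splitting of the following kind, with respect to which $\Phi$ is off-diagonal.
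\begin{itemize}
\item For $\SO_0(1,3)$, an orthogonal splitting $E=\cO\oplus W$, normalized by $Q(1,1)=2$. Since $\Phi$ is skew, its blocks are then $\beta:W\to K$ and $-\beta^T$.
\item For $\SO^*(4)$, a splitting $E=W\oplus W'$ into isotropic subbundles of rank two, which determines the orientation. Then $Q$ identifies $W'$ with $W^*$. Since $\Phi$ is skew, its blocks are sections of $\Lambda^2W\otimes K$ and $\Lambda^2W^*\otimes K$.
\end{itemize}
\end{definition}

An $\SL(2,\C)$- or $\SO(4,\C)$-Higgs bundle is \emph{semistable} (resp.\ \emph{stable}) if every non-zero isotropic subbundle preserved by the Higgs field has degree $\le0$ (resp.\ $<0$). A pair is semistable if both members are. A Higgs bundle for a real form is semistable if it is so for the complex group; see \cite{AG,BGG} for the comparison with the intrinsic notion. The points of the moduli spaces $\cM(G)$ are represented by the semistable objects.

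\subsection{Spectral data}
Let $(E,\Phi)$ be a Higgs bundle of any rank. Over an affine open set $\Spec R\subset\Sigma$ on which $K$ is trivialized, $|K|$ is $\Spec R[\eta]$, and $\Phi$ is an endomorphism of the $R$-module $M$ of sections of $E$. Make $M$ an $R[\eta]$-module by letting $\eta$ act as $\Phi$. A change of trivialization multiplies $\eta$ and $\Phi$ by the same unit, so these modules glue to a sheaf $\cF$ on $|K|$. By the Cayley--Hamilton theorem, $\cF$ is a sheaf on the scheme $X=\{\det(\eta-\Phi)=0\}$.

\begin{definition}
The pair $(X,\cF)$ is the \emph{spectral data} of $(E,\Phi)$.
\end{definition}

Since $\pi$ is affine, $\cF$ is the unique quasi-coherent sheaf with $\pi_*(\cF,\eta)\cong(E,\Phi)$. It is therefore the rank one torsion-free sheaf used in \cite{BNR,Sim,BBS}.

\begin{remark}\label{prym}
Suppose $q$ has simple zeros, so that $S=\{\eta^2-q=0\}$ is smooth. The $\SL(2,\C)$-Higgs bundles with spectral curve $S$ are stable, their spectral sheaves $L$ are line bundles, and $L\mapsto L\otimes\pi^*K^{-1/2}$ identifies them with the points of $\Prym(S,\Sigma)$ \cite{Hit,BNR}. The $\SL(2,\R)$-Higgs bundles give the $2$-torsion points \cite[Theorem 4.12]{Sch}, which is the meaning of the condition $L\in\Prym(S,\Sigma)[2]$ in \cite[Theorem B]{BBS}. Our proofs of Theorems A and B do not use these facts.
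\end{remark}

\section{The isogeny and its induced maps}

\subsection{The isogeny and Higgs bundles}
Give $\C^2\otimes\C^2$ the form $Q=\omega\otimes\omega$, and the orientation determined by the isotropic splitting $(\C^2\otimes e)\oplus(\C^2\otimes f)$. Extension of structure group along $\cI_2$ is the operation
\begin{equation}\label{I2}
\cI_2\big((V_1,\varphi_1),(V_2,\varphi_2)\big)=(V_1\otimes V_2,\ Q,\ \Phi),\qquad \Phi=\varphi_1\otimes1+1\otimes\varphi_2 .
\end{equation}
Triangularizing $\varphi_1$ and $\varphi_2$ at a point shows that the eigenvalues of $\Phi$ are the sums of theirs. Given a symplectic frame $e,f$ of $V_1$, a vector of $V_1\otimes V_2$ has a unique expression
\begin{equation}\label{norm}
z=e\otimes w_1+f\otimes w_2,\qquad\text{and then}\qquad Q(z,z)=2\,\omega(w_1,w_2).
\end{equation}
The next two facts are background which \cite{BBS} takes as known. We include proofs for completeness.

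\begin{proposition}\label{lift}
An $\SO(4,\C)$-Higgs bundle has the form \eqref{I2} if and only if $w_2=0$. The two factors are unique up to tensoring both by the same element of $\Pic^0(\Sigma)[2]$.
\end{proposition}

\begin{proof}
The map $\cI_2$ has kernel $\pm(1,1)$, and both groups are connected of dimension six, so it is the spin double cover. On a good cover of $\Sigma$, lift the transition functions of the bundle. The lifts satisfy the cocycle condition up to signs, and the class of these signs in $H^2(\Sigma,\Z_2)$ is by definition $w_2$. Thus $w_2=0$ exactly when the lifts can be chosen to form a cocycle, which then defines $V_1$ and $V_2$. Two choices differ by a class in $H^1(\Sigma,\Z_2)=\Pic^0(\Sigma)[2]$. The Higgs field lifts uniquely because $d\cI_2$ is an isomorphism.
\end{proof}

\begin{proposition}\label{stable}
The Higgs bundle \eqref{I2} is (semi)stable if and only if both factors are.
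\end{proposition}

\begin{proof}
Subbundles correspond to subspaces of the generic fiber, so we may work over the field $\C(\Sigma)$. By \eqref{norm}, isotropic vectors are decomposable. Two of them, $v\otimes w$ and $v'\otimes w'$, are orthogonal exactly when $\omega(v,v')\omega(w,w')=0$, that is, when they share a factor up to scale. Isotropic subspaces have dimension at most two. Hence the non-zero isotropic subbundles are the products $F_1\otimes F_2$ of non-zero subbundles $F_i\subset V_i$, at least one of which has rank one.

Projecting $\Phi(v\otimes w)$ to $(V_1/F_1)\otimes V_2$ and to $V_1\otimes(V_2/F_2)$ shows that $F_1\otimes F_2$ is invariant exactly when both $F_i$ are. Its slope is $\mu(F_1)+\mu(F_2)$. Since $\mu(V_i)=0$, both implications follow.
\end{proof}

\subsection{The isogeny and spectral data}
For sheaves $\cF_i$ on curves $S_i\subset|K|$, set $\cF_1\boxtimes\cF_2=p_1^*\cF_1\otimes p_2^*\cF_2$, where $p_i:S_1\times_\Sigma S_2\to S_i$ are the projections.

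\begin{proposition}\label{product}
Let $(V_i,\varphi_i)$ have spectral data $(S_i,\cF_i)$, with no condition on the curves. Then the spectral sheaf of \eqref{I2} is $+_*(\cF_1\boxtimes\cF_2)$.
\end{proposition}

\begin{proof}
Over $\Spec R$, write $S_i=\Spec B_i$, let $M_i$ be the module of sections of $V_i$, and call the two tautological coordinates $x$ and $y$. The box product is the module
\[
(M_1\otimes_RB_2)\otimes_{B_1\otimes_RB_2}(B_1\otimes_RM_2)=M_1\otimes_RM_2,
\]
on which $x$ acts as $\varphi_1\otimes1$ and $y$ as $1\otimes\varphi_2$. Its direct image under $+$ is the same module with $\eta$ acting as $x+y=\Phi$. This is the definition of the spectral sheaf of \eqref{I2}. The identifications are canonical, so they glue.
\end{proof}

\section{The real forms $\SL(2,\C)$ and $\SO_0(1,3)$}\label{case1}

\subsection{The Higgs bundles}
For an $\SL(2,\C)$-bundle $V$, the section $\epsilon=e\otimes f-f\otimes e$ of $V\otimes V$ does not depend on the symplectic frame. It satisfies $Q(\epsilon,\epsilon)=2$ and $v\otimes w-w\otimes v=\omega(v,w)\epsilon$.

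\begin{proposition}\label{Aforward}
The image of $((V,\varphi),(V,-\varphi))$ is the $\SO_0(1,3)$-Higgs bundle \eqref{eqA}, with $\beta=\begin{bmatrix}-c&2a&b\end{bmatrix}$ in the frames of Theorem A.
\end{proposition}

\begin{proof}
The flip $v\otimes w\mapsto w\otimes v$ preserves $Q$ and anticommutes with $\Phi=\varphi\otimes1-1\otimes\varphi$. Its eigenbundles $\cO\epsilon$ and $\Sym^2V$ are therefore orthogonal, and $\Phi$ is off-diagonal. This gives \eqref{eqA}. Moreover $\Phi(v\otimes v)=\omega(\varphi v,v)\epsilon$. For $v=se+tf$ the tensor $v\otimes v$ has coordinates $(s^2,st,t^2)$, and
\[
\beta(v\otimes v)=\omega(\varphi v,v)=(as+bt)t-(cs-at)s=-c\,s^2+2a\,st+b\,t^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{Aconverse}
Every $\SO_0(1,3)$-Higgs bundle $(\cO\oplus W,\Phi)$ with $w_2=0$ has the form \eqref{eqA}. It is semistable if and only if $(V,\varphi)$ is.
\end{proposition}

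\begin{proof}
By Proposition \ref{lift}, $\cO\oplus W=V\otimes V'$ for $\SL(2,\C)$-bundles $V$ and $V'$. The section $1$ of the summand $\cO$ can be written as
\[
(1\otimes T)\epsilon=e\otimes Tf-f\otimes Te
\]
for a unique, hence globally defined, map $T:V\to V'$. By \eqref{norm}, the equation $Q(1,1)=2$ says that $\omega(Te,Tf)=1$. Thus $T$ is an isomorphism of $\SL(2,\C)$-bundles. Use it to identify $V'$ with $V$. Then the section $1$ becomes $\epsilon$, and $W=\epsilon^\perp=\Sym^2V$.

The formula for $\beta$ shows that $\varphi\mapsto\beta$ is a bundle isomorphism $\End_0V\to(\Sym^2V)^*$. Hence the given Higgs field comes from a unique $\varphi$. The last assertion is Proposition \ref{stable}.
\end{proof}

This proves Theorem A.

\subsection{Spectral data}
The description of the real fibers which accompanies Theorem A in \cite{BBS} now follows.

\begin{corollary}
Let $q$ have simple zeros, and let $S=\{\eta^2-q=0\}$. The isogeny induces a bijection from $\Prym(S,\Sigma)/\Pic^0(\Sigma)[2]$ to the set of points of $\cM^+(\SO_0(1,3))$ with characteristic polynomial $\eta^2(\eta^2-4q)$.
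\end{corollary}

\begin{proof}
If $\varphi$ has eigenvalues $\pm\lambda$, then the Higgs field in \eqref{eqA} has eigenvalues $0,0,\pm2\lambda$. By Theorem A and Remark \ref{prym}, the set in question is therefore the image of $\Prym(S,\Sigma)$. Its members are stable by Proposition \ref{stable}, so two of them define the same point exactly when they are isomorphic. By Proposition \ref{lift}, this happens exactly when the two pairs $(V,\varphi)$ differ by some $\xi\in\Pic^0(\Sigma)[2]$, that is, when their spectral line bundles differ by $\pi^*\xi$.
\end{proof}

\section{The real forms $\SU(2)\times\SL(2,\R)$ and $\SO^*(4)$}\label{case2}

\subsection{The Higgs bundles}

\begin{proposition}\label{Bbundles}
The isogeny maps the semistable $\SU(2)\times\SL(2,\R)$-Higgs bundles, by \eqref{eqB}, onto the semistable $\SO^*(4)$-Higgs bundles with $\deg W$ even.
\end{proposition}

\begin{proof}
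Formula \eqref{eqB} is a case of \eqref{I2}. Since $N$ and $N^*$ are $\omega$-isotropic, $UN$ and $UN^*$ are $Q$-isotropic. Since $\varphi$ is off-diagonal, so is $1\otimes\varphi$. Thus \eqref{eqB} is an $\SO^*(4)$-Higgs bundle with $W=UN$, of degree $2\deg N$.

Conversely, if $\deg W$ is even, choose $N$ with $N^2\cong\det W$ and put $U=WN^*$, so that $\det U\cong\cO$ and $W\oplus W^*=U\otimes(N\oplus N^*)$. Every skew form on $U$ is a multiple of $\omega$. Hence the two skew blocks of $\Phi$ are $\omega$ tensored with sections of $N^{2}K$ and $N^{-2}K$, which means that $\Phi=1\otimes\varphi$ with $\varphi$ off-diagonal. Semistability is preserved in both directions by Proposition \ref{stable}.
\end{proof}

\subsection{The map on spectral curves}

\begin{proposition}\label{Bcurve}
Let $S=\{\eta^2-q=0\}$ with $q\neq0$. The image of $+:2\Sigma\times_\Sigma S\to|K|$ is $2S$, and the map onto $2S$ is the blow-up along $S\cap\{\eta=0\}$.
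\end{proposition}

\begin{proof}
Work over $\Spec R$ and put $P=\eta^2-q$. The ring of $2S$ is $A=R[\eta]/(P^2)$. The ring of the fiber product is $C=R[x,y]/(x^2,\,y^2-q)$, and $+$ is given by $\eta=x+y$. Substituting $y=\eta-x$ gives
\begin{equation}\label{shear}
C=R[\eta,x]/(x^2,\ P-2\eta x).
\end{equation}
So $P^2=0$ in $C$, and $C$ is an $A$-algebra. Once $\eta$ is inverted, \eqref{shear} says that $x=P/2\eta$ and $C_\eta=A_\eta$. Both $A$ and $C$ are free over the domain $R$, and in both $\eta$ divides $q^2\neq0$, because $P^2=0$. Thus $\eta$ is a non-zero-divisor in both rings, and
\[
A\ \subset\ C=A[P/\eta]\ \subset\ A_\eta .
\]
The first inclusion says that the image of $+$ is $2S$.

The ideal of $S\cap\{\eta=0\}$ is $(\eta,P)$. Its blow-up is covered by the two standard charts, with rings $A[P/\eta]\subset A_\eta$ and $A[\eta/P]\subset A_P$. The second chart is empty because $P$ is nilpotent, so the blow-up is $\Spec C$. These identifications glue, since the only $A$-algebra automorphism of $A[P/\eta]\subset A_\eta$ is the identity.
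\end{proof}

\begin{remark}
The condition $q\neq0$ cannot be dropped. If $q=0$, then $(x+y)^3=0$ in $C$, so the image of $+$ is strictly smaller than the spectral curve $\{\eta^4=0\}$.
\end{remark}

\subsection{The map on spectral sheaves}

\begin{proposition}\label{Bdata}
Let $(V_1,\varphi_1)$ and $(V_2,\varphi_2)$ be $\SL(2,\C)$-Higgs bundles with spectral data $(2\Sigma,\cE)$ and $(S,L)$, where $q\ne0$. Their image under $\cI_2$ has spectral data $\big({+}(2\Sigma\times_\Sigma S),\ +_*(\cE\boxtimes L)\big)$.
\end{proposition}

\begin{proof}
The eigenvalues of $\varphi_1$ are $0,0$ and those of $\varphi_2$ are $\pm\sqrt q$, so $\det(\eta-\Phi)=(\eta^2-q)^2$. The spectral curve is thus $2S$, which equals $+(2\Sigma\times_\Sigma S)$ by Proposition \ref{Bcurve}. The sheaf is given by Proposition \ref{product}.
\end{proof}

This completes the proof of Theorem B.

\begin{remark}
Suppose that $S$ is smooth and $(V_1,\varphi_1)=(U,0)$. In the proof of Proposition \ref{product}, $x$ then acts as zero and $\eta$ acts as $y$. Writing $j:S\hookrightarrow2S$ for the inclusion, we obtain
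\[
+_*(\cE\boxtimes L)=j_*(\pi^*U\otimes L).
\]
So $\pi^*U\otimes L$ is the rank two bundle on $S$ which Hitchin and Schaposnik \cite{HS} attach to this $\SO^*(4)$-Higgs bundle. The formula also shows that $\widetilde\cL$ is annihilated by $\eta^2-q$, and so is not invertible on $2S$. The words ``line bundle'' in \cite[Theorem B]{BBS} should therefore be read as ``rank one torsion-free sheaf'', as they are in the body of that paper.
\end{remark}

\end{document}
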